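\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\ind}{\operatorname{Ind}}

\title[Center-preserving constituents of induced representations]{Center-preserving constituents of induced representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15 (Primary), 20C05 (Secondary)}

\begin{document}

\begin{abstract}
Let $\rho$ be a faithful irreducible representation of a subgroup $H$ of a finite group $G$, over a field whose characteristic does not divide $|G|$.
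Caprace, Janssens and Thilmany proved that $\ind_H^G(\rho)$ has an irreducible constituent under which no element of $H \setminus \rZ(G)$ becomes central.
We give a short, self-contained proof of their theorem.
After passing to a quotient of $G$, the constituent is detected by a single element $(1-x_1)\cdots(1-x_r)$ of the group algebra, where the $x_i$ are commutators.
\end{abstract}

\maketitle

\section{Introduction}

Which finite groups have a faithful irreducible representation?
The problem goes back to Burnside \cite[Note~F]{Bur11}.
A cyclic center is necessary by Schur's lemma, and Gasch\"utz \cite{Gas54} gave a complete answer in terms of the socle; the history is told in \cite[\S 2]{Sze16}.
Caprace, Janssens and Thilmany \cite{CJT26} recently introduced the following weakening of faithfulness, motivated by the construction of free products among the units of group rings in \cite{JTT25}.

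\begin{defn}[{\cite[Definition~1.1]{CJT26}}]
For a homomorphism $\sigma$ defined on a group $G$, let $\rZ(\sigma)$ be the set of those $g \in G$ whose image is central in $\sigma(G)$.
Given $H \leq G$, one calls $\sigma$ \textbf{center-preserving on $H$} if $\rZ(\sigma) \cap H$ lies in the center $\rZ(G)$ of $G$.
\end{defn}

\noindent\textbf{Notation.}
The group $G$ is always finite.
Representations are finite-dimensional, over an arbitrary field $F$ whose characteristic does not divide $|G|$.
We write $[h,g] = h^{-1}g^{-1}hg$, and $[h,X] = \{[h,g] \mid g \in X\}$ for $X \subseteq G$.
Thus $h$ is central modulo a normal subgroup $N$ exactly when $[h,G] \subseteq N$.

\smallskip
The purpose of this note is to give a short proof of the main theorem of \cite{CJT26}.

\begin{thm}[{\cite[Theorem~1.2]{CJT26}}] \label{thm:main}
If $\rho$ is a faithful irreducible representation of a subgroup $H$ of the finite group $G$, then $\ind_H^G(\rho)$ has an irreducible constituent that is center-preserving on $H$.
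\end{thm}

From representation theory we need only the following textbook facts.
\begin{enumerate}[leftmargin=2em,itemsep=.4ex,label=\textup{(\alph*)}]
\item \emph{Maschke's theorem.}
Every representation of $G$, or of a subgroup or quotient of $G$, is a direct sum of irreducible ones.
\item \emph{Frobenius reciprocity.}
If $\rho$ and $\sigma$ are irreducible representations of $H$ and $G$ respectively, then $\sigma$ is a constituent of $\ind_H^G(\rho)$ if and only if $\sigma|_H$ contains $\rho$.
\item \emph{Schur's lemma.}
The endomorphisms of an irreducible representation $\rho$ of $H$ form a division ring.
If $\rho$ is faithful, then $\rZ(H)$ embeds in the multiplicative group of the center of that ring, which is a field, and so $\rZ(H)$ is cyclic.
\end{enumerate}

\begin{rem}
When $|\rZ(H)|$ is a prime power, Theorem~\ref{thm:main} follows quickly from Frobenius reciprocity \cite[Remark~1.4]{CJT26}.
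The only earlier proof of the general case that we know of is the original one \cite[\S 3.1]{CJT26}.
It reduces the theorem, by a double induction, to a criterion for the existence of a faithful constituent.
That criterion is proved by further inductions, which handle non-abelian minimal normal subgroups through the structure of the socle and Goursat's lemma, and abelian ones through subquotients of $\mathbb{Z}[H]$-modules.
The proof below needs none of these tools, and makes no distinction between abelian and non-abelian minimal normal subgroups.
\end{rem}

\begin{rem}
Several ideas are borrowed.
The plan of dividing out normal subgroups until a faithful constituent exists comes from the proof of \cite[Theorem~3.5]{CJT26}.
Step~4 of that proof also contains the second relation in \eqref{eq:commute} below, and the use of coprime orders for commutators $[h_i,g]$ that commute with $h_i$.
Expanding $(1-x_1)\cdots(1-x_r)$ in a group algebra is a classical device from zero-sum theory in abelian groups: see Olson \cite{Ols69}, and the proof of \cite[Theorem~1.1]{AGP94} for its use with characters.
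What we add is that this device applies here, because suitable commutators have no subproduct in $H$ (Claim~\ref{claim:subproduct}).
This takes the place of Lemmas~3.1--3.3 and Proposition~3.4 of \cite{CJT26}.
\end{rem}

\noindent\textbf{Outline.}
Section~\ref{sec:elements} contains the group algebra computation.
Theorem~\ref{thm:main} is proved in Section~\ref{subsec:proof}.
The two examples in Section~\ref{subsec:examples} illustrate the argument and are not needed for it.

\section{Constituents that are non-trivial on given elements} \label{sec:elements}

By a \textbf{subproduct} of a sequence $x_1, \dots, x_r$ in $G$ we mean an element $x_{i_1} \cdots x_{i_k}$ with $k \geq 1$ and $i_1 < \dots < i_k$.
We allow $r = 0$ throughout.

\begin{lem} \label{lem:product}
Let $\rho$ be a non-zero representation of $H \leq G$.
If no subproduct of $x_1, \dots, x_r \in G$ lies in $H$, then $\ind_H^G(\rho)$ has an irreducible constituent $\sigma$ with $\sigma(x_i) \neq 1$ for all $i$.
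\end{lem}

\begin{proof}
Let $V$ be the space of $\rho$, so that $\ind_H^G(\rho)$ acts on $\bigoplus_{gH \in G/H} gV$.
Take a non-zero $v \in V$, and set
\[
a = (1-x_1) \cdots (1-x_r) \in F[G].
\]
Expanding the product writes $av$ as $v$ plus a sum of vectors $\pm xv$, where $x$ is a subproduct.
Each of the latter lies in a summand other than $V$, so $av \neq 0$.
By Maschke's theorem, $\sigma(a) \neq 0$ for some irreducible constituent $\sigma$.
None of the factors $1 - \sigma(x_i)$ of $\sigma(a)$ can then be zero.
\end{proof}

\section{Constituents that are center-preserving on a subgroup}

\subsection{The proof of the main theorem} \label{subsec:proof}

Call a normal subgroup $N$ of $G$ \textbf{$H$-admissible} if $N \cap H = \{1\}$ and the quotient map $G \to G/N$ is center-preserving on $H$.
The trivial subgroup is always $H$-admissible.
We begin with the situation where there is no other.

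\begin{prop} \label{prop:faithful}
Let $\rho$ be a faithful irreducible representation of $H \leq G$.
If $\{1\}$ is the only $H$-admissible normal subgroup of $G$, then $\ind_H^G(\rho)$ has a faithful irreducible constituent.
\end{prop}

\begin{proof}
Let $M_1, \dots, M_r$ be the distinct minimal normal subgroups of $G$ that meet $H$ trivially.
For $i \neq j$ we have $M_i \cap M_j = \{1\}$, so $M_i$ and $M_j$ commute elementwise.

As $M_i$ is not $H$-admissible, some $h_i \in H \setminus \rZ(G)$ satisfies $[h_i, G] \subseteq M_i$.
In particular,
\begin{equation} \label{eq:commute}
[h_i, H] \subseteq M_i \cap H = \{1\}
\qquad\text{and}\qquad
[h_i, M_j] \subseteq M_i \cap M_j = \{1\} \quad (j \neq i).
\end{equation}
Let $n_i$ be the order of the image $\bar h_i$ of $h_i$ in $G/\rZ(G)$.
Pick any $g_i \in G$ that does not commute with $h_i$, and set
\[
x_i = [h_i, g_i] \in M_i \setminus \{1\}.
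\]

\begin{claim} \label{claim:coprime}
The integers $n_1, \dots, n_r$ are pairwise coprime.
\end{claim}

Let $i \neq j$.
If $z \in G$ maps into $\langle \bar h_i \rangle \cap \langle \bar h_j \rangle$, then $z$ is central modulo $M_i$ and modulo $M_j$, so that $[z,G] \subseteq M_i \cap M_j = \{1\}$.
Hence $\langle \bar h_i \rangle$ and $\langle \bar h_j \rangle$ intersect trivially.
By \eqref{eq:commute}, both lie in the image of $\rZ(H)$, which is cyclic by Schur's lemma.
Their orders are therefore coprime.

\begin{claim} \label{claim:subproduct}
No subproduct of $x_1, \dots, x_r$ lies in $H$.
\end{claim}

Suppose that $x = \prod_{i \in I} x_i \in H$ with $I \neq \varnothing$, and let $i \in I$.
By \eqref{eq:commute}, the element $h_i$ commutes with $x$ and with every $x_j$ for $j \neq i$.
It therefore commutes with $x_i$ as well.
Since $h_i^{n_i}$ is central in $G$, we get
\[
h_i^{n_i} = (g_i^{-1} h_i g_i)^{n_i} = (h_i x_i)^{n_i} = h_i^{n_i} x_i^{n_i},
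\]
that is, $x_i^{n_i} = 1$.
By Claim~\ref{claim:coprime}, the commuting elements $x_i$ ($i \in I$) thus have pairwise coprime orders, so each of them is a power of their product $x$.
This puts $x_i$ in $M_i \cap H = \{1\}$, a contradiction.

\medskip
Lemma~\ref{lem:product} now gives an irreducible constituent $\sigma$ of $\ind_H^G(\rho)$ whose kernel contains no $x_i$, hence no $M_i$.
By Frobenius reciprocity $\sigma|_H$ contains the faithful representation $\rho$, so $\ker(\sigma) \cap H = \{1\}$.
Any minimal normal subgroup of $G$ inside $\ker(\sigma)$ would therefore be one of the $M_i$.
It follows that $\ker(\sigma) = \{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a normal subgroup $N$ of $G$ that is maximal among the $H$-admissible ones, and let $\pi \colon G \to G/N$ be the quotient map.
We regard $\rho$ as a representation of $\pi(H) \cong H$.

Let $L/N$ be a $\pi(H)$-admissible normal subgroup of $G/N$.
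Then $L \cap H \leq N \cap H = \{1\}$, and an element of $H$ that is central modulo $L$ is central modulo $N$, hence central in $G$.
So $L$ is $H$-admissible, and $L = N$ by maximality.

Proposition~\ref{prop:faithful} thus applies to $\pi(H) \leq G/N$.
Together with Frobenius reciprocity, it yields a faithful irreducible representation $\tau$ of $G/N$ whose restriction to $\pi(H)$ contains $\rho$.
Then $\sigma = \tau \circ \pi$ is irreducible and $\sigma|_H$ contains $\rho$, so $\sigma$ is a constituent of $\ind_H^G(\rho)$.
As $\tau$ is faithful and $N$ is $H$-admissible,
\[
\rZ(\sigma) \cap H = \rZ(\pi) \cap H \leq \rZ(G). \qedhere
\]
\end{proof}

\begin{rem}
The constituent just constructed has kernel $N$.
Thus every subgroup that is maximal among the $H$-admissible normal subgroups is the kernel of an irreducible constituent of $\ind_H^G(\rho)$.
In particular, the kernel in Theorem~\ref{thm:main} can be chosen independently of $\rho$ and of $F$.
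\end{rem}

\subsection{Examples} \label{subsec:examples}

The first example shows how the argument breaks down when $\rZ(H)$ is not cyclic.

\begin{exe}
We use the pair of groups from \cite[Example~3.10]{CJT26}.
For $i = 1,2,3$, let $E_i$ be dihedral of order $8$, with central involution $z_i$ and a non-central involution $h_i$.
Put $G = (E_1 \times E_2 \times E_3)/\langle z_1z_2z_3 \rangle$, keep the same names for images in $G$, and let $H = \langle h_1, h_2, h_3 \rangle \cong C_2^3$.
The minimal normal subgroups of $G$ are the three groups $M_i = \langle z_i \rangle$.
They meet $H$ trivially, and none is $H$-admissible because $[h_i, G] = M_i$.
Both claims fail here: $n_1 = n_2 = n_3 = 2$, and the commutators $x_i = z_i$ have product $1$.
Accordingly, $(1-x_1)(1-x_2)(1-x_3) = 0$ in $F[G]$.
\end{exe}

The second shows why the $x_i$ are taken to be commutators: Claim~\ref{claim:subproduct} can fail for arbitrary non-trivial elements of the $M_i$, even when $H$ is cyclic.

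\begin{exe}
Let $G = S_7 \times (A_5 \wr C_3)$.
Its minimal normal subgroups are $M_1 = A_7$ and $M_2 = A_5^3$.
In the first factor, take $h_1 = (1\,2)$ and $y_1 = (3\,4\,5\,6\,7)$.
In the second, let $h_2$ generate $C_3$ and let $y_2 = (c,c,c)$ for a $5$-cycle $c \in A_5$.
The subgroup $H = \langle h_1, h_2, y_1y_2 \rangle$ is cyclic of order $30$ and meets each $M_i$ trivially.
Since $\{1\} \neq [h_i, G] \subseteq M_i$, the hypothesis of Proposition~\ref{prop:faithful} holds.
Nevertheless, the non-trivial elements $y_i \in M_i$ have their product in $H$.
\end{exe}

\end{document}
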